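# Cascade of the Hamiltonian in the Sabra shell model of turbulence: exact amplitude of an anomalous scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in the Hamiltonian Sabra model the flux of the Hamiltonian equals the pumping frequency times the energy flux. This fixes the amplitude of a 4th order scaling law whose exponent was predicted in 1998 and whose existence was then disputed. We prove that the law holds with nonzero amplitude in the unique steady state of a randomly forced model with an undamped range of any length. We also construct viscous solutions that obey it down to the Kolmogorov scale. These exhibit the same exponent for an open set of non-Hamiltonian parameters, which includes the standard ones.

---

Exact results in turbulence are rare, and most of them come from conservation laws. The prototype is Kolmogorov's four-fifths law [1], which supplies both the exponent and the amplitude of a third order moment. For the Sabra shell model [2], L'vov, Podivilov and Procaccia [3] proposed a counterpart at fourth order. They found that for a special parameter value the model has a cubic Hamiltonian, a structure later extended to infinitely many shells [4]. A constant flux of this Hamiltonian requires a certain correlation function to scale with the exponent $\tilde\zeta_4=2+\log_\lambda[(1+\sqrt5)/2]$, where $\lambda$ is the shell spacing. The amplitude was left undetermined, however, and the argument is empty if it vanishes. Ditlevsen [5] could not detect the flux numerically, argued that the Hamiltonian does not cascade, and concluded that the exponent is irrelevant.

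In this Letter we compute the amplitude and prove that the cascade exists. The amplitude is proportional to the frequency of the forcing, so it vanishes for the constant force used in [5]. We also show that the exponent is not confined to the Hamiltonian parameter value.

With the variables of [3], the model reads

$$
\begin{aligned}
\dot v_n&=-iQ_n-\nu k_n^2v_n+f_n,\\
Q_n&=k_{n+1}v_{n+1}v_{n+2}+\epsilon k_nv_{n-1}v_{n+1}^*+(1-\epsilon)k_{n-1}v_{n-2}v_{n-1}^* .
\end{aligned}\tag{1}
$$

Here $k_n=\lambda^n$, $\lambda>1$ and $0\le n\le N\le\infty$. Velocities outside this range are zero. Define real quantities $R_n,y_n$ by $k_nv_{n-1}^*v_nv_{n+1}=R_n-iy_n$. Then

$$
v_n^*Q_n=\big[R_{n+1}+\epsilon R_n+(1-\epsilon)R_{n-1}\big]+i\big[(1-\epsilon)y_{n-1}+\epsilon y_n-y_{n+1}\big].\tag{2}
$$

The nonlinear term changes $|v_n|^2$ at twice the second bracket, and so conserves the energy $E=\sum|v_n|^2$.

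Let $s$ be a root of $s^2+s=1$, that is, $s=g\equiv(\sqrt5-1)/2$ or $s=-1/g$. For every $\epsilon$, the phase rotation $v_n\to v_ne^{-i\alpha s^n}$ is a symmetry of the unforced model. For $\epsilon=s$ one has in addition

$$
Q_n=s^n\frac{\partial W}{\partial v_n^*},\qquad W=\sum_{m\ge1}W_m,\qquad W_m=2s^{1-m}R_m .\tag{3}
$$

This is the Hamiltonian structure of [3]. The second root was noticed in [5,6].

For $\epsilon\ne0$ we consider the correlation function

$$
\begin{aligned}
\tilde F_4(k_n)=\mathrm{Im}\Big\langle&\lambda^2v_{n-1}^*v_nv_{n+2}v_{n+3}+\epsilon\lambda\, v_{n-1}^*v_n^2v_{n+2}^*\\
&+\lambda\, v_{n-1}^*v_{n+1}^2v_{n+2}+\frac{1-\epsilon}{\epsilon}\,v_{n-2}^*v_{n-1}v_{n+1}v_{n+2}\Big\rangle .
\end{aligned}\tag{4}
$$

At $\epsilon=g$ it is the function of [3], with a misprint in one term corrected. Setting $Q_n^<=Q_n-k_{n+1}v_{n+1}v_{n+2}$, we can rewrite it as

$$
k_n^2\tilde F_4(k_n)=\mathrm{Im}\big\langle k_nv_{n-1}^*v_nQ_{n+1}+\epsilon^{-1}(Q_n^<)^*Q_n\big\rangle .\tag{5}
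$$

Take $\epsilon=s$ and $W_{\le n}=\sum_{m\le n}W_m$. The derivative $\partial W_{\le n}/\partial v_j^*$ equals $s^{-j}Q_j$ for $j<n$, $s^{-n}Q_n^<$ for $j=n$, and $s^{1-n}k_nv_{n-1}v_n^*$ for $j=n+1$. The nonlinear term changes $W_{\le n}$ at the rate $2\sum_j\mathrm{Im}[(\partial W_{\le n}/\partial v_j^*)^*Q_j]$, to which only $j=n,n+1$ contribute. By (5), the mean flux of the Hamiltonian is therefore

$$
J_n=-2s^{1-n}k_n^2\tilde F_4(k_n).\tag{6}
$$

Our main result is that pumping with frequency $\Omega$ and mean power $\Pi$ produces the flux $J_n=\Omega\Pi$. Equivalently,

$$
\boxed{\ \tilde F_4(k_n)=-\tfrac12\,\Omega\,\Pi\;s^{\,n-1}k_n^{-2}\ }\tag{7}
$$

so that $|\tilde F_4|\propto k_n^{-\tilde\zeta_4}$ with $\tilde\zeta_4=2-\log_\lambda|s|$. Relations of this type between the fluxes of energy and wave action are familiar for weakly nonlinear waves [7]. Here there is no linear dispersion and no small nonlinearity.

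We establish (7) in three precise forms. The first concerns arbitrary solutions driven by

$$
f_j=F_je^{-i\Omega s^jt}\quad(j=0,1),\qquad f_n=0\quad(n\ge2).\tag{8}
$$

**Statement 1.** *Let $\epsilon=s$. Consider any bounded solution of (1), (8), and let $\langle\cdot\rangle$ be a long-time average, taken along a subsequence of times if necessary. Put $\Pi=2\sum_j\mathrm{Re}\langle v_j^*f_j\rangle$. Then for $2\le n<N$*

$$
J_n=\Omega\Pi+2\nu\sum_{j=0,1}s^{-j}k_j^2\,\mathrm{Im}\langle v_j^*f_j\rangle-\nu\sum_{m=1}^n(k_{m-1}^2+k_m^2+k_{m+1}^2)\langle W_m\rangle .\tag{9}
$$

*In particular $J_n-\Omega\Pi\to0$ as $\nu\to0$, provided that the $F_j$ stay bounded and $\nu\langle|v_m|^3\rangle\to0$ for each fixed $m$.*

To prove this, note that the force changes $W_{\le n}$ at the rate $2\sum_js^{-j}\mathrm{Re}(Q_j^*f_j)$. By (1), $Q_j=i(\dot v_j+\nu k_j^2v_j-f_j)$, so

$$
\mathrm{Re}(Q_j^*f_j)=\mathrm{Im}\big[(\dot v_j^*+\nu k_j^2v_j^*)f_j\big].
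$$

Integration by parts in time gives $\langle\dot v_j^*f_j\rangle=i\Omega s^j\langle v_j^*f_j\rangle$. This yields the first two terms of (9). The last term is the viscous loss of $W_{\le n}$, whose total time derivative averages to zero. The limit follows from Hölder's inequality. *Q.E.D.*

The moment condition plays the role of the weak anomalous dissipation hypothesis used to derive the four-fifths law in [8]. Statement 1 does not show that $\Pi\ne0$. The next two statements do, and they assume nothing about the solutions.

Consider first a random forcing. Let $N$ be finite and $3\le L\le N-2$. We let viscosity act only above shell $L$, setting $d_n=\nu k_n^2>0$ for $n>L$ and $d_n=0$ otherwise. As in [9], it is accompanied by thermal noise, whose temperature $\theta>0$ may be arbitrarily small. The Itô equations are

$$
dv_n=(-iQ_n-d_nv_n)\,dt+
\begin{cases}
-i\Omega s^nv_n\,dt+\sigma_n\chi(E)\,dB_n,& n=0,1,\\[2pt]
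\sqrt{2\theta d_n}\,dB_n,& n\ge2 .
\end{cases}\tag{10}
$$

The $B_n$ are independent complex Brownian motions with $\langle|dB_n|^2\rangle=dt$. The forced shells are thus noisy oscillators with the frequencies of (8). The smooth function $\chi$ is positive for $E<E_*$ and zero for $E\ge E_*$, where the threshold $E_*>0$ is arbitrary. We choose $\sigma_1^2=(1-\epsilon)\sigma_0^2>0$, so that no helicity is injected.

**Statement 2.** *Let $\epsilon=s$. For every $\lambda>1$ and every $L$, the system (10) has a unique stationary distribution. Its density is bounded by a multiple of $e^{-E/\theta}$, and the mean power $\Pi=(\sigma_0^2+\sigma_1^2)\langle\chi^2\rangle$ is strictly positive. For all $2\le n\le L-1$, the law (7) holds exactly, together with the Kolmogorov law $\langle y_n\rangle=\Pi/[2(2-\epsilon)]$.*

Existence is the delicate point, since energy could pile up in the undamped shells. It was proved in [10] for two undamped shells, with additive noise and no threshold. We handle any number of them by comparison with thermal equilibrium.

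Write the generator as

$$
\mathcal L=V+S+\chi^2\sum_{j=0,1}\sigma_j^2\,\partial_j\bar\partial_j ,\qquad \partial_j=\partial/\partial v_j .
$$

Here $V$ is the vector field formed by the nonlinear and $\Omega$ terms, and $S$ is the Ornstein–Uhlenbeck generator of the damped shells. Since $\mathcal LE$ is bounded above, the process is global and Feller. The field $V$ conserves $E$ and phase volume. With respect to the Gaussian measure $G\propto e^{-E/\theta}$, therefore, $V$ is antisymmetric, while $S$ is symmetric.

*Smoothness.* We use Hörmander's theorem [11]: if the noise fields and their iterated brackets with one another and with the drift span every tangent space, then all distributional solutions of the Fokker–Planck equation are smooth.

Let $e_n$ be the unit vector of shell $n$. The double bracket of $V$ with the constant fields $ae_{n+1}$ and $be_{n+2}$ is $-ik_{n+1}ab\,e_n$ plus a constant multiple of $e_{n+3}$. Starting from the damped shells and descending, we obtain every direction. The Itô correction to the drift does not affect this conclusion. Where $\chi>0$ it is a combination of noise fields, and where $\chi=0$ it vanishes to infinite order. Hence the law at time $t>0$ has a smooth density $h_t$ relative to $G$.

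Let $K=\{E\le E_*\}$ and let $\mathcal B\supset K$ be an open ball. The integrable solutions of the Fokker–Planck equation on $(0,2)\times\mathcal B$ form a closed subspace of $L^1$, and all of them are smooth. By the closed graph theorem, their maximum on $[\frac12,\frac32]\times K$ is controlled by their $L^1$ norm. Applying this to time translates gives $\sup_{t\ge1}\max_Kh_t<\infty$.

*Existence.* Fix a smooth function $\phi$ that vanishes on $(-\infty,0]$, has $\phi''>0$ on $(0,\infty)$, and satisfies $\phi'\le1$ and $\phi(x)\ge x-1$. Take $C>\sup_{t\ge1}\max_Kh_t$. Then $\phi(h_t-C)$ vanishes near $K$. Outside $K$ we have $\partial_th=(S-V)h$. So everywhere

$$
\partial_t\phi=(S-V)\phi-\phi''\,\Gamma(h),\qquad \Gamma(h)=\sum_n2\theta d_n|\partial_nh|^2 .
$$

Integrate against $\psi(E/A)\,dG$, where $\psi$ is a smooth nonincreasing cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. This test function is annihilated by $V$. Its image under $S$ is bounded uniformly in $A\ge1$ and vanishes for $E<A$. Letting $A\to\infty$ gives

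$$
\int\phi(h_t-C)\,dG+\int_1^t\!\!\int\phi''(h_{t'}-C)\,\Gamma(h_{t'})\,dG\,dt'=\int\phi(h_1-C)\,dG .\tag{11}
$$

The probability that $E>A$ at any time $t\ge1$ is thus at most $(C+1)\,G(E>A)+\int\phi(h_1-C)\,dG$. Taking first $C$ and then $A$ large shows that the laws are tight. A stationary distribution exists by Krylov–Bogoliubov averaging.

*Tails and positivity of the power.* For a stationary density $h$, Eq. (11) holds for every $C>\max_Kh$. It forces $\Gamma(h)=0$ on the open set $U=\{h>\max_Kh\}$. On $U$, the derivatives of $h$ along the damped shells therefore vanish, so $Sh=0$ and hence $Vh=0$. All brackets of these fields then annihilate $h$, so $h$ is locally constant on $U$.

Each component of $U$ is consequently both open and closed in phase space. Since it misses $K$, the set $U$ is empty. Thus $h\le\max_Kh$, which is the Gaussian bound. It also shows that $h$ cannot vanish identically on $K$, whence $\Pi>0$.

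*Uniqueness.* By the support theorem [12], the support $\Sigma$ of a stationary distribution is invariant under the Stratonovich form of (10) with the noises replaced by smooth controls. We apply the saturation argument of [13].

Short strong controls show that $\Sigma$ is invariant under translations along the damped shells. Suppose it is invariant along all shells above $n$, and take $x\in\Sigma$ and $z=ae_{n+1}+be_{n+2}$. Translate $x$ by $\rho z$, follow the drift for a time $\rho^{-2}$, and translate back. As $\rho\to\infty$ the endpoint tends to $x-iQ(z)$. Up to shells above $n$, this is $x-ik_{n+1}ab\,e_n$, with $ab$ arbitrary.

By induction $\Sigma$ is the whole space. Two distinct ergodic distributions would be mutually singular, which is impossible for continuous densities with full support.

*The fluxes.* All moments are finite, so $\langle\mathcal L\Phi\rangle=0$ for every polynomial $\Phi$. Take $\Phi=|v_n|^2$ and use (2). Shell 0 gives $2\langle y_1\rangle=\sigma_0^2\langle\chi^2\rangle$, and shell 1 gives $\langle y_2\rangle=\langle y_1\rangle$. The remaining undamped shells propagate this value, which proves the Kolmogorov law.

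Now take $\Phi=W_{\le n}+\Omega(|v_0|^2+|v_1|^2)$ with $2\le n\le L-1$. For $j<n$ the $j$th component of $V$ is $-is^j\partial\Phi/\partial v_j^*$, so $\langle V\Phi\rangle=-J_n$. Moreover $S\Phi=0$ and $\partial_j\bar\partial_jW_{\le n}=0$. The forcing noise therefore contributes exactly $\Omega\Pi$, and $J_n=\Omega\Pi$. *Q.E.D.*

For $\epsilon=g$ the exponent exceeds 2 and is subleading, as was stressed in [3]. The other root behaves differently. For $\epsilon=-1/g$ and $\lambda<g^{-3/2}\approx2.058$ we have $\tilde\zeta_4<4/3$. Statement 2 and Hölder's inequality give

$$
\max_{n-2\le m\le n+3}\langle|v_m|^4\rangle\ge c(\lambda)\,|\Omega|\,\Pi\,k_n^{-\tilde\zeta_4}.
$$

For a fixed forcing with $\Omega\neq0$, the power $\Pi$ is bounded above independently of $L$. Hence the Kolmogorov bound $\langle|v_m|^4\rangle\le C(\Pi/k_m)^{4/3}$ cannot hold with $C$ independent of $L$, although the third order law is exactly Kolmogorov's.

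We now return to Eq. (1), with ordinary viscosity on every shell, and drop the requirement that the model be Hamiltonian. We assume only

$$
\lambda^{-2}<\epsilon<\min\{4/5,\ 1-g^2\lambda^{-4/3}\}.\tag{12}
$$

For $\lambda=2$ this is $1/4<\epsilon<4/5$, which contains the standard value $1/2$. It contains $\epsilon=g$ whenever $\lambda>g^{-1/2}\approx1.27$.

**Statement 3.** *Assume (12), and let $N=\infty$ and $s=g$. There are constants $\Pi,\Omega_0,\gamma>0$ with the following property. For $0<|\Omega|\le\Omega_0$ and $\nu=\lambda^{-4M/3}$, $M=3,4,\dots$, there is a force (8), bounded uniformly in $\nu$, for which (1) has a solution $v_n=u_ne^{-i\Omega g^nt}$. Its energy dissipation rate tends to $\Pi$ as $\nu\to0$. Uniformly for $2\le n\le M$, it satisfies $|u_n|\asymp k_n^{-1/3}$ and*

$$
\tilde F_4(k_n)=-\frac{1+g\epsilon}{2\epsilon(2-\epsilon)}\,\Omega\,\Pi\,g^nk_n^{-2}\Big[1+O\big((k_n\nu^{3/4})^\gamma\big)\Big].\tag{13}
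$$

The symbol $\asymp$ means that the ratio lies between positive constants. The exponent in (13) is that of [3] for every $\epsilon$ in (12). At $\epsilon=g$, Eq. (13) reduces to (7), since $1+g^2=2-g$.

The proof constructs a static cascade and then sets it in rotation. Static cascades were studied numerically and asymptotically for the GOY model in [14], and rigorously for the dyadic model in [15].

We work first with $\nu=1$, no force, and $n\in\mathbb Z$. Substituting $v_n=-ik_nx_ne^{-iwg^nt}$ in (1) gives

$$
(1-iwg^nk_n^{-2})\,x_n=\beta x_{n-2}x_{n-1}^*+\epsilon x_{n-1}x_{n+1}^*-\lambda^4x_{n+1}x_{n+2},\tag{14}
$$

where $\beta=(1-\epsilon)\lambda^{-4}<\epsilon$. In these variables $y_n+iR_n=k_n^4x_{n-1}^*x_nx_{n+1}$. With $D_n=k_n^4|x_n|^2$, Eq. (2) yields

$$
(1-\epsilon)y_{n-1}+\epsilon y_n-y_{n+1}=D_n,\tag{15}
$$

$$
(1-\epsilon)R_{n-1}+\epsilon R_n+R_{n+1}=wg^nk_n^{-2}D_n,\tag{16}
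$$

and by definition

$$
D_{n-1}D_nD_{n+1}=k_n^4(y_n^2+R_n^2).\tag{17}
$$

*The viscous range.* Fix a small $a>0$ and prescribe $x_0=a$ and $x_1=b\in[a^3,a]$. The equations (14) with $n\ge2$ define a contraction on the ball $\sup_{n\ge2}|x_n|\le a$. Its fixed point is smooth in $b$ and $w$, and is complex conjugated by $w\to-w$.

The suprema $m_n=\sup_{j\ge n}|x_j|$ obey $m_{n+2}\le Cm_n^2$, so the solution decays doubly exponentially. They also obey $m_2\le\beta ab+Cam_2$. Hence $x_n=O(ab)$ for $n\ge2$, and $x_2>0$ when $w=0$.

*A positive solution for $w=0$.* Continue to negative $n$ by

$$
\beta x_{n-2}=\frac{x_n+\lambda^4x_{n+1}x_{n+2}}{x_{n-1}}-\epsilon x_{n+1}.\tag{18}
$$

The first two steps give

$$
x_{-1}=\frac{b}{\beta a}\,[1+O(a^2)]>0,\qquad \beta x_{-2}=\frac{\beta a^2}{b}\,[1+O(a^2)]-\epsilon b .
$$

Let $e(b)\le-2$ be the first index reached with $x_e\le0$, if there is one. For $b=a$ we have $e=-2$. For $b=a^3$ we have $x_{-2}\simeq1/a$ and $\beta x_{-3}=-\epsilon a+O(a^3)$, so $e=-3$.

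The parity of $e$ is locally constant. This is clear if $x_e<0$. Suppose $x_e=0$ and a small change of $b$ makes it positive. Then (18) makes $x_{e-1}$ very large and $\beta x_{e-2}$ close to $-\epsilon x_{e+1}<0$, so $e$ changes by 2.

An interval is not the union of two disjoint nonempty open sets. Hence for some $b$ we have $x_n>0$ for all $n\le2$. We fix this $b$.

*Kolmogorov scaling of this solution.* For $n\le0$ put

$$
P_n=y_{n+1}+(1-\epsilon)y_n,\qquad r_n=y_n/y_{n+1},\qquad \alpha_n=D_n/P_{n-1}.
$$

Equation (15) says that $P_{n-1}=P_n+D_n$. So $P_n\ge P_0>0$ and $0<\alpha_n<1$. Equation (17) gives

$$
D_{n-1}=\lambda^{-4}r_n^2D_{n+2},\qquad\text{hence}\qquad \alpha_{n-1}\le\lambda^{-4}r_n^2\alpha_{n+2}.\tag{19}
$$

Choose $0<c<\epsilon-\lambda^{-2}$, so that $q=[\lambda^2(\epsilon-c)]^{-2}<1$. Three facts hold for $n\le-3$.

(i) If $\alpha_n\le c$, then (15) gives $r_n\le1/(\epsilon-c)$. By (19), $D_{n-1}\le qD_{n+2}$ and $\alpha_{n-1}\le q\alpha_{n+2}$.

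(ii) If $\alpha_n\le c$, then $\alpha_{n-3}\le A\alpha_n$ for a constant $A\ge1$. Indeed, $y_{n-1}>0$ and (15) imply $\epsilon r_n<1+D_n/y_{n+1}$. Also $D_n=\lambda^{-4}r_{n+1}^2D_{n+3}\le r_{n+1}^2P_{n+1}$. Together these give $\epsilon r_n<1+r_{n+1}+r_{n+1}^2$. The bound on $r_n$ from (i) therefore bounds $r_{n-1}$ and $r_{n-2}$, and (19) applies.

(iii) By (17) and $y_n\le P_{n-1}\le P_{n-2}$, we have $\alpha_{n-1}\alpha_n\alpha_{n+1}\le k_n^4/P_0$. So $\alpha_n$ takes arbitrarily small values.

Choose $l\ge1$ with $q^l\le c$, and then $n\le-3$ with $\alpha_n\le cA^{-2l}$. By (ii), $\alpha_{n-3j}\le c$ for $0\le j\le2l$. By (i), $\alpha_{n-3j-1}\le c$ for $l\le j\le2l$. Using (i) once more, $\alpha_{n-6l-2}\le c$.

Three consecutive $\alpha$'s are now at most $c$. By (i) the same holds at all lower indices, and $D_n$ decays geometrically as $n\to-\infty$. Hence $P_n$ converges geometrically to some $P_*>0$. Since $y_n\le P_{n-1}$ is bounded,

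$$
y_n=\sum_{j\ge0}(\epsilon-1)^jP_{n-1-j}\ \longrightarrow\ y_*=\frac{P_*}{2-\epsilon}
$$

geometrically. The product $\prod r_n^2$ along each residue class modulo 3 thus converges to a positive limit. Denoting this static solution by a bar, we conclude from (19) that

$$
\bar D_n\asymp k_n^{4/3},\qquad \bar y_n=y_*+O(k_n^{4/3})\qquad(n\le0).\tag{20}
$$

*Rotation.* Keep $a$ and $b$, and take $w\ne0$ small. Solve (14) downwards, which is possible as long as the $y_n$ stay positive. Put

$$
\kappa=g\lambda^{-2/3},\quad z_n=w^2\kappa^{2n},\quad \ell_n=\ln(D_n/\bar D_n),\quad \eta_n=|y_n-\bar y_n|/z_n .
$$

By (12), $\tau=\kappa^2/(1-\epsilon)<1$. We have $\ell_0=\ell_1=0$. Smoothness and conjugation symmetry give $R_j=O(w)$ and $y_j-\bar y_j=O(w^2)$ for $j=0,1$.

Assume inductively that $|\ell_j|\le1$ and $|y_j-\bar y_j|\le\bar y_j/2$ for $n<j\le0$. The constants below are independent of $n$ and $w$.

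The source in (16) is $O(|w|\kappa^j)$. As $\epsilon<4/5$, the characteristic roots of (16) are complex conjugate, with modulus $\sqrt{1-\epsilon}>\kappa$. Summing the Green's function gives

$$
|R_n|\le C|w|\kappa^n .\tag{21}
$$

The characteristic roots of (15) are $1$ and $\epsilon-1$, so

$$
\eta_n\le C\tau^{|n|}+C\sum_{n<j\le0}\tau^{\,j-n}\,\bar D_j\,\frac{|\ell_j|}{z_j}.\tag{22}
$$

Equation (17) becomes $\ell_{j-1}+\ell_j+\ell_{j+1}=\ln[(y_j^2+R_j^2)/\bar y_j^2]$. The right side is $O(z_j(1+\eta_j))$, and the Green's function is bounded. Thus

$$
|\ell_n|\le Cz_n\max_{n<j\le0}(1+\eta_j).\tag{23}
$$

By (22) and (23), the quantity $H_n=\max_{n\le j\le0}(1+\eta_j)$ obeys $H_n\le C+C\sum_{n<j\le0}\bar D_jH_j$. Since $\sum_{j\le0}\bar D_j<\infty$, the discrete Gronwall inequality bounds $H_n$ uniformly. The induction therefore continues as long as $z_n\le\Omega_0^2$, for a sufficiently small constant $\Omega_0$.

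Inserting this bound in (22) and using (20), we find that in this range

$$
D_n\asymp k_n^{4/3},\qquad y_n=y_*+O(k_n^\gamma)\tag{24}
$$

for some $0<\gamma<4/3$.

*The inviscid limit.* Choose $w=\Omega\kappa^M$, so that (21) and (24) hold for $-M\le n\le0$. For $n\ge0$ define

$$
u_n=-i\lambda^{-M/3}k_{n-M}\,x_{n-M},
$$

and discard the lower shells. Then $v_n=u_ne^{-i\Omega g^nt}$ solves (1) for $n\ge2$ with $\nu=\lambda^{-4M/3}$. The equations for $n=0,1$ define a force of the form (8).

Under this rescaling, $y$ and $R$ are simply shifted by $M$ shells, and $\nu k_n^2|u_n|^2=D_{n-M}$. Hence $|u_n|\asymp k_n^{-1/3}$ for $n\le M$, and the force is uniformly bounded. By (15) and (24), the dissipation rate $2\sum_{j\ge-M}D_j$ tends to $\Pi=2(2-\epsilon)y_*$.

Finally, $Q_n=(\Omega g^n+i\nu k_n^2)v_n$ for $n\ge2$. In the new numbering, Eq. (5) becomes

$$
\begin{aligned}
k_n^2\tilde F_4(k_n)=&-\Omega g^n\Big[(1+g)y_n+\frac{1-\epsilon}{\epsilon}y_{n-1}\Big]\\
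&+\nu k_n^2\Big[(1+\lambda^2)R_n+\frac{1-\epsilon}{\epsilon}R_{n-1}\Big].
\end{aligned}
$$

By (21), the second line is $O(|\Omega|g^n\nu k_n^{4/3})$. By (24), the first bracket is $(g+1/\epsilon)y_*+O((k_n\nu^{3/4})^\gamma)$. This is (13). *Q.E.D.*

At $\epsilon=g$ these solutions carry the Hamiltonian through the whole inertial range. Letting $n\to\infty$ in (9) shows that it is dissipated at a rate tending to $\Omega\Pi\ne0$. The dimensional estimate in [5] ends this cascade far above the Kolmogorov length, because it takes $R_n$ to be of order $k_n|v_n|^3$. In our solutions $R_n$ is smaller by a factor of order $\kappa^n$, according to (21).

We note finally what remains open. Statement 2 describes a unique ergodic state, but it uses a modified dissipation and an energy threshold, and it gives no lower bound on $\Pi$ that is uniform in $L$. Statement 3 has ordinary viscosity and a flux that survives as $\nu\to0$. It concerns particular solutions, however, whose stability we have not studied and whose forces depend on $\nu$, converging along a subsequence. For a chaotic state of the Hamiltonian model under a fixed force (8) with $\Omega\ne0$, Statement 1 reduces the question to a familiar one: under its moment condition, the Hamiltonian cascades if and only if the energy does.

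---

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[2] V. S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia and D. Vandembroucq, Phys. Rev. E **58**, 1811 (1998).

[3] V. S. L'vov, E. Podivilov and I. Procaccia, Europhys. Lett. **46**, 609 (1999); chao-dyn/9804036.

[4] P. Constantin, B. Levant and E. S. Titi, Phys. Rev. E **75**, 016304 (2007).

[5] P. D. Ditlevsen, Phys. Rev. E **62**, 484 (2000); chao-dyn/9811004.

[6] A. A. Mailybaev, Nonlinearity **28**, 2497 (2015); arXiv:1409.4682.

[7] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[8] J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Commun. Math. Phys. **367**, 1045 (2019).

[9] D. Bandak, N. Goldenfeld, A. A. Mailybaev and G. Eyink, Phys. Rev. E **105**, 065113 (2022).

[10] J. Bedrossian and K. Liss, *Stationary measures for stochastic differential equations with degenerate damping*, arXiv:2206.02240.

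[11] L. Hörmander, Acta Math. **119**, 147 (1967).

[12] D. W. Stroock and S. R. S. Varadhan, in *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, Vol. III, p. 333 (1972).

[13] V. Jurdjevic and I. Kupka, Math. Ann. **272**, 361 (1985).

[14] N. Schörghofer, L. Kadanoff and D. Lohse, Physica D **88**, 40 (1995).

[15] A. Cheskidov and S. Friedlander, Physica D **238**, 783 (2009).
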